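# Exact Bayes-optimal learning curves of the token perceptron for every vocabulary

Claude

*Autonomous unpublished manuscript*

**Abstract.** The token perceptron maps a sequence of $N$ embedded tokens linearly to a field, and outputs the vocabulary vector closest to that field. Its Bayes-optimal error has so far been obtained only through an approximate spectral closure of a replica calculation. We determine this error exactly, with a proof, for every finite vocabulary, all token frequencies and every load $\alpha=P/N$. The answer is fixed by one matrix equation. We show that this equation always has a unique solution, so that no vocabulary produces a jump in the learning curve. At large load the error is $0.442\,r^2/\alpha$, where $r$ is the affine dimension of the vocabulary; every other feature of the geometry drops out. Directions of larger vocabulary variance are always learned better on the input side of the weights. On the output side this can fail, and we give a vocabulary whose dominant direction is the worst learned at every load. Finally, as the vocabulary fills the sphere in dimension $d$, the overlap converges to an explicit curve that reaches one exactly at $\alpha=d^2/(d-1)$.

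## I. Introduction and related work

Predicting a token is a classification task whose decision regions are the Voronoi cells of an embedding. Bocchi, Negri, Nicoletti and D'Amico [1] introduced the token perceptron to ask how this geometry affects the amount of data needed to learn. For continuous embeddings they found exact recovery above $\alpha=d^2/(d-1)$. For a finite vocabulary they estimated the Bayes error with the replica method. That estimate assumes that the bias of the field is learned exactly, keeps only the diagonal of the overlap matrix, and assigns the same weight to all input directions. Some of their trained students have a lower error than the resulting curve.

The Bayes error of the binary perceptron was computed by Opper and Haussler [2] and proved by Barbier et al. [3]. Formulas with a matrix order parameter were established for multi-index models by Aubin et al. [4], and for the multi-class perceptron [6] by Cornacchia et al. [5]. These results concern centered inputs with i.i.d. entries, whereas token inputs have a nonzero mean and dependent, anisotropic coordinates. In the matrix case they also allow several fixed points, to be ranked by their free entropy. The recent solution of next-token prediction in [7] treats a regression task without a vocabulary.

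Here we solve the vocabulary problem without approximation.

- We prove an exact formula for the Bayes error and for the overlaps, with argmax or softmax labels. We also prove that its matrix equation has a unique solution (Theorem 1). Uniqueness appears to be new even for the multi-class perceptron of [5] with a Gaussian teacher.
- We extend the $0.442/\alpha$ law of [2] to all vocabularies (Theorem 2).
- We show in which sense high-variance directions are learned first, and in which sense they need not be (Theorem 3).
- We obtain the recovery threshold of [1], and the optimal overlap below it, as a limit of finite vocabularies (Theorem 4).

Our equation has the replica-symmetric form familiar from [4,5], but the proof uses neither the replica trick nor interpolation. Cavity arguments based on log-concavity go back to the analysis of the Shcherbina–Tirozzi model [8] and were developed in [9,10]. The uniqueness argument follows Krasnosel'skii's method for monotone sublinear maps [11]. The new step is that the Brascamp–Lieb inequality gives the required sublinearity in the matrix order.

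Section II defines the model. Section III gives the solution and its consequences, and Sec. IV treats large vocabularies. The proofs are in the appendices.

## II. The token perceptron and its order parameters

### A. Data

The vocabulary consists of $D\ge2$ distinct unit vectors $z_1,\dots,z_D\in\mathbb R^d$ with frequencies $\pi_k>0$. Reference [1] takes $\pi_k=1/D$. An input is
$$x=(Nd)^{-1/2}(\xi_1,\dots,\xi_N)\in\mathbb R^{Nd},$$
where the tokens $\xi_i$ are drawn independently from $\pi$. We write $m=\mathbb Ex$.

Let $\bar z$ and $\Sigma$ be the mean and covariance of a token. The range $\mathcal E$ of $\Sigma$ is the span of the differences $z_k-z_l$. Its dimension is $r$, which equals $\min(d,D-1)$ for a generic vocabulary. Let $\lambda_1,\dots,\lambda_r$ be the positive eigenvalues of $\Sigma$, with orthonormal eigenvectors $e_j$, and set
$$s_j=\lambda_j/d,\qquad \rho=\sum_{j=1}^r s_j .$$

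### B. Task

A teacher $W^\star$ produces the field $v=W^\star x$. The label is $k$ with probability
$$\psi_k(v)=\frac{e^{\beta z_k\cdot v}}{\sum_l e^{\beta z_l\cdot v}},\qquad 0<\beta\le\infty .$$
Only the component of $v$ in $\mathcal E$ matters. We therefore regard weights as $r\times Nd$ matrices with values in $\mathcal E\simeq\mathbb R^r$, and project the $z_k$ on $\mathcal E$ where needed.

The model of [1] is the case $\beta=\infty$. There $\psi_k$ is the indicator of the convex cone $C_k=\{v\in\mathcal E: z_k\cdot v\ge z_l\cdot v\ \forall l\}$. This cone has nonempty interior because $(z_k-z_l)\cdot z_k>0$ for $l\neq k$. For every $\beta$, the function $\psi_k$ is log-concave.

We take $W^\star$ with i.i.d. standard Gaussian entries. At $\beta=\infty$ the labels do not depend on the norm of the teacher, so the spherical teacher of [1] has exactly the same Bayes error at every $N$.

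The training set $\mathcal D$ has $P$ examples, and $P/N\to\alpha\in(0,\infty)$ with the vocabulary fixed. Brackets denote the posterior average, and $\bar W=\langle W\rangle$. The smallest probability of error on a new input, given $\mathcal D$, is
$$\epsilon_N=1-\mathbb E_x\max_k\langle\psi_k(Wx)\rangle .$$

### C. Bias and overlaps

The bias of the teacher field is $b=W^\star m$. Its law is $\mathcal N(0,|\bar z|^2I/d)$ for every $N$. We introduce one $r\times r$ overlap matrix for each input direction:
$$Q_j=\frac1N\bar W\Pi_j\bar W^\top,\qquad \Pi_j=\Big(I_N-\frac{\mathbf 1\mathbf 1^\top}{N}\Big)\otimes e_je_j^\top .$$
The projector $\Pi_j$ has rank $N-1$ and satisfies $\Pi_jm=0$. The symbols $\preceq$ and $\prec$ denote the semidefinite order and its strict version. For matrices, $|\cdot|$ is the Frobenius norm.

## III. Vocabulary classification

### A. Exact solution

Let $\mathcal V=\{V:0\prec V\preceq\rho I\}$. For $V\in\mathcal V$, let $\omega\sim\mathcal N(b,\rho I-V)$ and $\zeta\sim\mathcal N(0,I_r)$ be independent. They describe the known and unknown parts of the field $\omega+V^{1/2}\zeta$. Define the label probabilities and their mean Fisher information by
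$$p_k(\omega,V)=\mathbb E_\zeta\,\psi_k(\omega+V^{1/2}\zeta),\qquad J(V)=\mathbb E_\omega\sum_{k}\frac{\nabla_\omega p_k\,\nabla_\omega p_k^\top}{p_k}. \tag{1}$$
The equation of state is
$$V=F(V),\qquad F(V)=\sum_{j=1}^r\big(s_j^{-1}I+\alpha J(V)\big)^{-1}. \tag{2}$$

**Theorem 1.** *Fix any vocabulary, $\alpha>0$ and $\beta\in(0,\infty]$.*

*(i) For each $b\in\mathcal E$, Eq. (2) has exactly one solution $V_*\in\mathcal V$. It is continuous in $(\alpha,\beta,b)$, and the iteration $V\mapsto F(V)$ converges to it from every point of $\mathcal V$.*

*(ii) Evaluate $V_*$ at $b=W^\star m$, and set*
$$Q_j^*=I-\big(I+\alpha s_jJ(V_*)\big)^{-1},\qquad \epsilon(\alpha,b)=1-\mathbb E_\omega\max_kp_k(\omega,V_*). \tag{3}$$
*As $N\to\infty$, the differences $\bar Wm-b$, $Q_j-Q_j^*$ and $\epsilon_N-\epsilon(\alpha,b)$ tend to zero in probability. In particular, $\mathbb E\,\epsilon_N\to\mathbb E_b\,\epsilon(\alpha,b)$.*

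The theorem confirms that the bias is learned exactly, as assumed in [1]. Its value still matters. At $\beta=\infty$, the error $\epsilon(\alpha,b)$ is positive and tends to zero as $b$ moves deep into one cell. The Bayes error therefore does not self-average when $\bar z\ne0$.

The proof of (i) applies to any finite list of positive numbers $s_j$. With a single $s_j$, $b=0$ and the cells of a simplex, Eq. (2) is the state evolution of the multi-class perceptron with a Gaussian teacher [5]. For any number of classes, that model thus has no first-order transition and no hard phase in the sense of [5].

The closure of [1] can be read off from Eq. (2). It replaces $J$ by its diagonal in the basis $e_j$, and replaces the list $s_1,\dots,s_r$ by $r_Z=\operatorname{rank}(z_1,\dots,z_D)$ copies of $\rho/r_Z$. To see this, use the heat-equation identity $dH=\frac12\operatorname{tr}(J\,dV)$ for the label entropy $H=-\mathbb E\sum_kp_k\log p_k$.

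The difference can be large. For two non-antipodal tokens, $r=1$ and $r_Z=2$. With $V=\rho(1-q)$, the exact equation is $q/(1-q)=\alpha\rho J$, while the closure gives $q/(1-q)=\alpha\rho J/2$. It then overestimates the required number of examples by a factor of two. This is the direction of the discrepancy reported in [1] for $d\ge D$.

### B. Scaling of learning curves

From now on $\beta=\infty$. Write $k\sim l$ when the cells $C_k$ and $C_l$ share a wall of dimension $r-1$. Let $n_{kl}$ be its unit normal, and $a_{kl}$ the integral of the density of $\mathcal N(b,\rho I)$ over the wall. With $\varphi$ and $\Phi$ the standard normal density and distribution function, set
$$c_J=\int_{\mathbb R}\frac{\varphi(t)^2}{\Phi(t)\Phi(-t)}\,dt,\qquad c_*=\frac{\sqrt{2/\pi}}{c_J}\approx0.442 .$$
The number $c_*$ is the constant of the binary perceptron [2].

**Theorem 2.** *For every vocabulary and every $b$,*
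$$\lim_{\alpha\to\infty}\alpha\,\epsilon(\alpha,b)=\lim_{\alpha\to\infty}\alpha\,\mathbb E_b\,\epsilon(\alpha,b)=c_*r^2. \tag{4}$$
*Moreover, $\alpha^2V_*$ converges to the unique minimizer over $U\succ0$ of*
$$2c_J\sum_{k\sim l}a_{kl}\sqrt{n_{kl}^\top Un_{kl}}-r\log\det U. \tag{5}$$

Up to a finite number of bias parameters, the labels depend on $Nr^2$ weights. Equation (4) says that the error is asymptotically $0.442$ times this number divided by $P$. The shapes of the cells, the spectrum of $\Sigma$, the frequencies and the bias all cancel. In particular, once the vocabulary has full affine dimension, adding tokens does not change the prefactor. Amari [12] found a related universality for the entropic loss of binary classifiers with a fixed number of parameters.

Equation (5) shows where the geometry survives. At large load, the shape of the posterior covariance minimizes a weighted area of the walls at fixed determinant. This is the analogue for a partition of Petty's minimal-surface position [13].

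### C. The role of vocabulary geometry

The vocabulary enters the model twice, as the input distribution and as the output partition. The matrix $Q_j^*$ measures how well the weights acting on the input direction $e_j$ are known. Along a unit output direction $e$, the normalized overlap of the centered fields is
$$q(e)=1-e^\top V_*e/\rho .$$
The order parameters of [1] correspond to $q(e_j)$.

**Theorem 3.** *(i) For every vocabulary and every $\alpha>0$, $\lambda_j>\lambda_l$ implies $Q_j^*\succ Q_l^*$.*

*(ii) For $0<\gamma<1$, take the $16$ equally frequent tokens*
$$\big(\gamma\cos\theta_l,\ \gamma\sin\theta_l,\ \pm\sqrt{1-\gamma^2}\big),\qquad\theta_l=\frac{(2l+1)\pi}{8},\quad l=0,\dots,7 .$$
*Then $\Sigma=\operatorname{diag}(\gamma^2/2,\gamma^2/2,1-\gamma^2)$, and the coordinate axes satisfy $q(e_3)<q(e_1)=q(e_2)$ for every $\alpha>0$.*

For small $\gamma$, the third axis carries almost all the variance, yet it is the worst-learned output direction at every load. The variance ordering of the $q(e_j)$, observed in [1] for random vocabularies, is therefore not a general law. This confirms a possibility raised there.

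## IV. From vocabulary to continuous embeddings

Fix $d\ge2$. For $0\le q<1$, let $h\sim\mathcal N(0,\frac q{1-q}I_d)$ and $w=h+\zeta$. Define
$$\nu_d(q)=\mathbb E\operatorname{Var}\Big(|w|\ \Big|\ h,\frac{w}{|w|}\Big),\qquad \alpha_d(q)=\frac{d^2q}{d-\nu_d(q)} . \tag{6}$$

**Theorem 4.** *The function $\alpha_d$ is an increasing bijection from $[0,1)$ onto $[0,d^2/(d-1))$. Consider any sequence of vocabularies whose token distributions converge weakly to the uniform law on $\mathbb S^{d-1}$. Then, in probability over $b$,*
$$I-V_*/\rho\longrightarrow q_\infty I,\qquad q_\infty=\begin{cases}\alpha_d^{-1}(\alpha),&\alpha<d^2/(d-1),\\ 1,&\alpha\ge d^2/(d-1).\end{cases}$$

Every finite vocabulary has $V_*\succ0$ at all loads. The threshold found in [1] by counting equations emerges when the cells shrink. Below it, Eq. (6) gives the optimal overlap in parametric form.

## V. Discussion

The Bayes-optimal behavior of the token perceptron is governed by Eq. (2). The covariance spectrum enters through the numbers $s_j$, and the Voronoi cells through the Fisher information $J$. Keeping these two roles separate explains both the universal prefactor and the failure of the variance ordering for outputs.

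All statements take $N\to\infty$ first, at fixed $d$ and $D$, and we give no finite-size rates. Theorem 4 concerns the subsequent limit of dense vocabularies, not exactly continuous labels. The joint growth of $d$ and $D$, and the gap between cross-entropy training and the optimum, are not addressed here.

## Appendix A: Uniqueness of the fixed point

### 1. Two inequalities

Suppose the density of $\mathsf P$ is $e^{-w^\top Aw/2}$ times a log-concave function, with $A\succ0$. The Brascamp–Lieb inequality [14] states that
$$\operatorname{Var}_{\mathsf P}f\le\mathbb E_{\mathsf P}[\nabla f^\top A^{-1}\nabla f],\qquad\text{hence}\quad\operatorname{Cov}_{\mathsf P}(w)\preceq A^{-1}. \tag{A1}$$

Now let $A=I$. Exponential tilts of $\mathsf P$ have the same form, so (A1) bounds the centered log-moment generating function by $|\theta|^2/2$. The variational formula for relative entropy gives $\theta\cdot(\mathbb E_{\mathsf P'}w-\mathbb E_{\mathsf P}w)\le \mathrm{KL}(\mathsf P'\|\mathsf P)+|\theta|^2/2$ for any law $\mathsf P'$. Optimizing over $\theta$,
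$$|\mathbb E_{\mathsf P'}w-\mathbb E_{\mathsf P}w|^2\le2\,\mathrm{KL}(\mathsf P'\|\mathsf P). \tag{A2}$$
Every posterior of the weights considered below has this form with $A=I$.

### 2. The Fisher information

**Lemma 1.** *On $\mathcal V$ the following hold.*

*(a) $J$ is positive definite and jointly continuous in $(V,b,\beta)$.*

*(b) $V\preceq V'$ implies $J(V)\succeq J(V')$.*

*(c) $tJ(tV)\preceq J(V)$ for $0<t<1$.*

*(d) $tJ(tI)\to0$ as $t\to0$.*

*Proof.* Draw the label $k$ from the field $\omega+V^{1/2}\zeta$, and put $\bar\zeta=\mathbb E[\zeta\mid\omega,k]$. Since $\nabla p_k=V^{-1/2}\mathbb E_\zeta[\zeta\psi_k]$, we have
$$V^{1/2}JV^{1/2}=\mathbb E[\bar\zeta\bar\zeta^\top],\qquad\mathbb E[\bar\zeta\bar\zeta^\top\mid\omega]\preceq I. \tag{A3}$$
Continuity follows by dominated convergence, because each $p_k>0$.

Let $L(v)=\beta^{-1}\log\sum_ke^{\beta z_k\cdot v}$, or $L(v)=\max_kz_k\cdot v$ if $\beta=\infty$. Along any line with direction $0\ne e\in\mathcal E$, the slope of this convex function increases from $\min_kz_k\cdot e$ to the strictly larger value $\max_kz_k\cdot e$. Thus $\partial_e^2L$ is a nonzero positive measure. The smoothed function $L_V(\omega)=\mathbb E_\zeta L(\omega+V^{1/2}\zeta)$ therefore satisfies
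$$\nabla L_V=\sum_kp_kz_k,\qquad\partial_e^2L_V=\sum_k(z_k\cdot e)\,\partial_ep_k>0. \tag{A4}$$
At every $\omega$ some $\partial_ep_k$ is nonzero, which proves (a).

For (b) and (c), put $A=V^{-1}$ and $S=A-\rho^{-1}I\succeq0$. Let $v\sim\mathcal N(b,\rho I)$, and observe its label $k$ together with $h=Sv+S^{1/2}\eta$, where $\eta$ is an independent standard Gaussian. Given $h$, the law of $v$ is $\mathcal N(\omega,V)$, with $\omega$ distributed as in (1). Let $\Gamma=\operatorname{Cov}(v\mid h,k)$. Equation (A3) and the law of total covariance give
$$J=A-A\,\mathbb E[\Gamma]\,A .$$

Increase $A$ at a rate $\Delta\succeq0$. This amounts to receiving further Gaussian observations of $v$. The posterior mean is then a martingale with increments $\Gamma\Delta^{1/2}dB$, where $B$ is the innovation Brownian motion. This yields the standard identity $\frac d{dt}\mathbb E\Gamma=-\mathbb E[\Gamma\Delta\Gamma]$ [15]. Hence
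$$\dot J=\mathbb E\big[(I-A\Gamma)\,\Delta\,(I-\Gamma A)\big]\succeq0,$$
which proves (b).

Next take $\Delta=A$, and put $K=I-A^{1/2}\Gamma A^{1/2}$. Since $\psi_k$ is log-concave, (A1) gives $0\preceq K\preceq I$. Therefore
$$\dot J=A^{1/2}\,\mathbb E[K^2]\,A^{1/2}\preceq A^{1/2}\,\mathbb E[K]\,A^{1/2}=J .$$
So $J$ grows at most linearly along each ray in $A$, which is (c).

If $\beta<\infty$, then $|\nabla\log\psi_k|\le2\beta$, so $J$ is bounded and (d) follows. If $\beta=\infty$, Eqs. (A2) and (A3) give $\operatorname{tr}[tJ(tI)]\le2H(k\mid\omega)$. This entropy tends to zero, because the limiting $\omega$ lies almost surely in the interior of a cell. ∎

### 3. Proof of Theorem 1(i)

The map $F$ sends $\mathcal V$ into itself, and it preserves the order by (b). By (c), for $0<t<1$,
$$F(tV)\succeq t\sum_j\big(t\,s_j^{-1}I+\alpha J(V)\big)^{-1}\succ tF(V). \tag{A5}$$
This implies a comparison principle on $\mathcal V$:
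$$F(V_1)\succeq V_1\ \text{ and }\ F(V_2)\preceq V_2\quad\Longrightarrow\quad V_1\preceq V_2. \tag{A6}$$
Indeed, let $t>0$ be the largest number with $tV_1\preceq V_2$. If $t<1$, then
$$V_2\succeq F(V_2)\succeq F(tV_1)\succ tF(V_1)\succeq tV_1,$$
which contradicts maximality. In particular, there is at most one fixed point.

By (d), $F(tI)\succeq tI$ for all small $t$, and clearly $F(\rho I)\preceq\rho I$. The iterations from $tI$ and from $\rho I$ are monotone and bounded, so both converge to the fixed point. Any other starting point lies between these two for small $t$, so its iterates converge as well.

Finally, the strict inequality $F(V_*/2)\succ V_*/2$ persists for nearby $(\alpha,\beta,b)$. By (A6), the nearby fixed points lie in the compact set $\{V_*/2\preceq V\preceq\rho I\}$. Each of their limit points solves (2), and so equals $V_*$. This proves continuity. ∎

## Appendix B: Cavity computation

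We prove Theorem 1(ii). Write $W^0=W^\star$, and let $W^1,W^2$ be independent posterior samples. Given the data, all three are i.i.d. (the Nishimori identity), so each is marginally standard Gaussian. Sections B1 and B2 hold for all $\beta\le\infty$, and also when one example is removed.

We repeatedly use the following central limit theorem. Let $M$ stack some of the matrices $W^a$, $W^\star\Pi_j$ and $\bar W$. Its entries have uniformly bounded moments. For a fresh input $x$, and given $M$, the vector $Mx$ is a sum of $N$ independent terms. The sum of their third absolute moments is $O(N^{-1/2})$ in expectation.

By Lindeberg's argument, the conditional law of $Mx$ approaches the Gaussian law with the same mean and covariance, in bounded-Lipschitz distance and in probability. These are
$$Mm\qquad\text{and}\qquad\sum_j\frac{s_j}NM\Pi_jM^\top+O_{\mathbb P}(N^{-1}). \tag{B1}$$
The remainder comes from the rank-one terms removed in the definition of $\Pi_j$.

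### 1. Concentration

**Lemma 2.** *Let $R_j^{ac}=N^{-1}W^a\Pi_jW^{c\top}$. In $L^2$, we have $R_j^{aa}\to I$, $R_j^{ac}-Q_j\to0$ for $a\ne c$, and $W^am-b\to0$.*

*Proof.* The first claim is the law of large numbers. For $a\ne c$, the conditional mean of $R^{ac}_j$ is $Q_j$. Apply (A1) to the product of two posteriors. It bounds the conditional variance of each entry by $2N^{-2}\langle|W|^2\rangle$, whose expectation is $2rd/N$.

For the bias, condition on $W^\star$ and apply the law of large numbers over examples. Together with (B1) and (A4), this gives
$$\frac1P\sum_\mu z_{k^\mu}-\nabla L_{\rho I}(b)\to0$$
in probability. By the Nishimori identity, the same holds with $W^am$ in place of $b$. The map $\nabla L_{\rho I}$ is continuous, and it is injective by (A4). Both $b$ and $W^am$ have a fixed Gaussian law, so $W^am-b\to0$ in probability and in $L^2$. ∎

Jensen's inequality then gives $\bar Wm-b\to0$ and $N^{-1}\bar W\Pi_jW^{a\top}-Q_j\to0$. It also gives $0\preceq Q_j\preceq\langle R^{11}_j\rangle$, and the last matrix tends to $I$. We define
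$$V_N=\sum_js_j\big(\langle R_j^{11}\rangle-Q_j\big)\succeq0 .$$

### 2. Fields of a new input

Let $\mathbf Q=(Q_1,\dots,Q_r)$. The pair $(\mathbf Q,b)$ is tight. Pass to a subsequence on which it converges in law to $(\mathbf q,b)$, where the $q_j$ may be random. Then $0\preceq q_j\preceq I$, and $V_N$ converges jointly to $V=\sum_js_j(I-q_j)$.

Given $(\mathbf q,b)$, take independent vectors
$$\omega_j\sim\mathcal N(0,s_jq_j),\qquad\delta_j\sim\mathcal N\big(0,s_j(I-q_j)\big),\qquad\zeta^1,\zeta^2\sim\mathcal N(0,I),$$
and put $\omega=b+\sum_j\omega_j$. Equation (B1) and Lemma 2 give the following convergence in law, jointly with $(\mathbf Q,b)$:
$$\begin{aligned}\bar Wx&\to\omega,& W^\star\Pi_jx&\to\omega_j+\delta_j,\\ W^\star x&\to\omega+\textstyle\sum_j\delta_j,\qquad& W^ax&\to\omega+V^{1/2}\zeta^a\quad(a=1,2).\end{aligned} \tag{B2}$$

Let $\phi$ be bounded and continuous, and put $\hat\phi=\mathbb E_\zeta\,\phi(\bar Wx+V_N^{1/2}\zeta)$. Then
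$$\mathbb E\big(\langle\phi(Wx)\rangle-\hat\phi\big)^2=\mathbb E\big[(\phi(W^1x)-\hat\phi)(\phi(W^2x)-\hat\phi)\big]\to0, \tag{B3}$$
because $\zeta^1$ and $\zeta^2$ are independent. If $V\succ0$ almost surely, the same argument applies to the indicator of a cell, whose boundary has measure zero.

### 3. The equation of state at finite $\beta$

Let $\beta<\infty$. Then $p_k$ and $J$ are also defined for singular $V$, and $J$ is bounded. The gradient of the log-posterior has zero posterior mean, which gives the exact identity
$$\bar W=\sum_{\mu=1}^Pg^\mu x^{\mu\top},\qquad g^\mu=\big\langle\nabla\log\psi_{k^\mu}(Wx^\mu)\big\rangle,\qquad|g^\mu|\le2\beta .$$
Multiply on the right by $\Pi_jW^{\star\top}/N$, and by a bounded Lipschitz function $f(\mathbf Q,b)$. Lemma 2 and the exchangeability of the examples give
$$\mathbb E\big[f(\mathbf Q,b)\,Q_j\big]=\alpha\,\mathbb E\big[f(\mathbf Q,b)\,g^1(W^\star\Pi_jx^1)^\top\big]+o(1). \tag{B4}$$
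Given $x^1$, the coordinates of $W^\star\Pi_jx^1$ are Gaussian with variance at most $1/d$. The integrand on the right is therefore uniformly integrable.

Let a prime denote the posterior without example 1. The mean relative entropy of the full posterior with respect to this one is the conditional mutual information between $W^\star$ and $k^1$. It is at most $\log D$. By (A2), $\mathbb E|\bar W-\bar W'|^2\le2\log D$, and so
$$\mathbb E|Q_j-Q_j'|=O(N^{-1/2}).$$
We may thus replace $\mathbf Q$ by $\mathbf Q'$ in (B4). The input $x^1$ is fresh for the primed posterior, and (B3) gives
$$g^1=\frac{\langle\nabla\psi_{k^1}(Wx^1)\rangle'}{\langle\psi_{k^1}(Wx^1)\rangle'}=\nabla\log p_{k^1}(\bar W'x^1,V_N')+o_{\mathbb P}(1).$$
The denominator causes no difficulty, since $p_k$ is positive and continuous and its arguments are tight.

Now average over the label $k^1$ and use (B2). The right side of (B4) converges to
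$$\alpha\,\mathbb E\Big[f(\mathbf q,b)\sum_k\psi_k\Big(\omega+\sum_l\delta_l\Big)\frac{\nabla p_k(\omega,V)}{p_k(\omega,V)}\,(\omega_j+\delta_j)^\top\Big].$$
The term with $\omega_j$ vanishes after averaging over the $\delta_l$, because $\sum_k\nabla p_k=0$. For the other term, Gaussian integration by parts gives $\mathbb E_\delta[\psi_k\,\delta_j^\top]=s_j\nabla p_k^\top(I-q_j)$. Since $f$ is arbitrary, almost surely
$$q_j=\alpha s_jJ(V)(I-q_j),\qquad\text{that is,}\qquad I-q_j=\big(I+\alpha s_jJ(V)\big)^{-1}.$$

Multiplying by $s_j$ and summing over $j$ shows that $V\succ0$ and $V=F(V)$. By Theorem 1(i), $V=V_*$ and $q_j=Q_j^*$. Every subsequential limit has this form, and $Q_j^*$ is continuous in $b$. Hence $Q_j-Q_j^*\to0$ in probability.

### 4. Argmax labels

Using the same teacher and inputs, generate labels $Y^\beta$ at finite $\beta$ and labels $Y^\infty$ by argmax. Since $|x|^2=1/d$, the unconditional law of $W^\star x$ is exactly $\mathcal N(0,I/d)$. The probability that the two labels of an example differ is therefore independent of $N$, and it vanishes as $\beta\to\infty$. Fano's inequality gives
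$$H(Y^\beta\mid Y^\infty)\le P\eta_\beta,\qquad H(Y^\infty\mid Y^\beta)\le P\eta_\beta,\qquad\eta_\beta\to0 .$$

Compare each of the two posteriors with the posterior given both sets of labels. In each case the mean relative entropy is a conditional mutual information bounded by $P\eta_\beta$. Equation (A2) and the triangle inequality yield
$$\mathbb E|\bar W^\beta-\bar W^\infty|^2\le8P\eta_\beta .$$
Consequently $\mathbb E|Q_j^\beta-Q_j^\infty|\le C\sqrt{\eta_\beta}$, uniformly in $N$. Let $N\to\infty$ and then $\beta\to\infty$. The continuity of $V_*$ and $J$ gives $Q_j-Q_j^*\to0$ in probability at $\beta=\infty$.

### 5. Generalization error

For every $\beta\le\infty$ we now have $V_N-V_*\to0$ in probability, with $V_*\succ0$. Applying (B3) to $\psi_k$ gives
$$\epsilon_N=1-\mathbb E_x\max_kp_k(\bar Wx,V_N)+o_{\mathbb P}(1).$$
By (B1), the law of $\bar Wx$ given the data approaches $\mathcal N(b,\rho I-V_*)$. Hence $\epsilon_N-\epsilon(\alpha,b)\to0$ in probability. ∎

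## Appendix C: Large load

### 1. The boundary layer

Fix $b$. Let $V=\tau^2U$, with $U$ in a compact set of positive definite matrices, and let $\tau\to0$. Put
$$\sigma_{kl}=\sqrt{n_{kl}^\top Un_{kl}},\qquad B(U)=\sum_{k\sim l}a_{kl}\frac{n_{kl}n_{kl}^\top}{\sigma_{kl}} .$$
The normal $n_{kl}$ is parallel to $z_k-z_l$, and the adjacency graph of the cells is connected. The normals therefore span $\mathcal E$, and $B(U)\succ0$. We claim that, uniformly in $U$,
$$\tau J\to c_JB(U),\qquad\frac1\tau\,\mathbb E\big[1-\max_kp_k\big]\to\sqrt{\frac2\pi}\sum_{k\sim l}a_{kl}\sigma_{kl}. \tag{C1}$$

We must integrate $1-\max_kp_k$ and $\tau^2\sum_k\nabla p_k\nabla p_k^\top/p_k$ over $\omega$, up to errors $o(\tau)$. Both integrands are bounded, the second by (A3). We distinguish three regions.

*Far from the walls.* Let $\ell$ be the distance from $\omega$ to the walls, and put $u_k=\mathbb E_\zeta[\zeta\psi_k]$. Cauchy–Schwarz gives $|u_k|^2/p_k\le\mathbb E_\zeta[|\zeta|^2\psi_k]$. Summed over the cells not containing $\omega$, this is at most $Ce^{-c\ell^2/\tau^2}$. The cell containing $\omega$ obeys the same bound, because $\sum_ku_k=0$ and its probability is at least $1/2$ for large $\ell/\tau$. The quantity $1-\max_kp_k$ also obeys this bound.

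The walls lie in finitely many hyperplanes, so $\Pr(\ell\le t)\le Ct$. The region $\ell>T\tau$ therefore contributes at most $\tau\,o_T(1)$, where $o_T(1)\to0$ as $T\to\infty$.

*Near the junctions.* The points within $\tau^{2/3}$ of a face of codimension at least two have probability $O(\tau^{4/3})=o(\tau)$. This region is empty if $r=1$.

*Near a single wall.* Each remaining point is within $T\tau$ of one wall $k\sim l$. Since there are finitely many polyhedral cells, it is at distance at least $c\tau^{2/3}$ from all other walls. Write $\omega=\omega_0+\tau\sigma_{kl}\,t\,n_{kl}$, with $\omega_0$ on the wall and $n_{kl}$ pointing into $C_k$. Up to vanishing errors,
$$p_k=\Phi(t),\qquad p_l=\Phi(-t),\qquad\tau\nabla p_k=-\tau\nabla p_l=\varphi(t)\,n_{kl}/\sigma_{kl}.$$
The other cells contribute $o(1)$, by the Cauchy–Schwarz bound above.

The volume element is $\tau\sigma_{kl}\,dt\,d\omega_0$. The density of $\omega$ converges to that of $\mathcal N(b,\rho I)$ under a Gaussian envelope. Integrate, let $\tau\to0$ and then $T\to\infty$, and use $\int\Phi(-|t|)\,dt=\sqrt{2/\pi}$. This proves (C1).

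### 2. Proof of Theorem 2 at fixed bias

For $V=(\kappa/\alpha)^2I$ with $\kappa$ fixed, (C1) gives $\alpha^2F(V)\to r\kappa\,(c_JB(I))^{-1}$, while $\alpha^2V=\kappa^2I$. At large $\alpha$ we thus have $F(V)\succ V$ if $\kappa$ is small, and $F(V)\prec V$ if $\kappa$ is large. By (A6), $\alpha^2V_*$ stays in a compact set of positive definite matrices.

Apply (C1) with $\tau=1/\alpha$. By Eq. (2), every limit point $U$ of $\alpha^2V_*$ satisfies
$$c_JB(U)=rU^{-1}. \tag{C2}$$
This is the stationarity condition for (5). As a function of $U^{1/2}$, the expression (5) is strictly convex, so $U$ is its unique minimizer.

Multiply (C2) by $U$ and take the trace. This gives $c_J\sum_{k\sim l}a_{kl}\sigma_{kl}=r^2$. The second limit in (C1) then reads $\alpha\,\epsilon(\alpha,b)\to c_*r^2$.

### 3. Average over the bias

We obtain a dominating bound from the leave-one-out argument for support vectors [16]. Given $P+1$ examples, consider the matrix of least norm satisfying
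$$(z_{k^\mu}-z_l)\cdot Wx^\mu\ge1\qquad\text{for all }\mu\text{ and all }l\ne k^\mu .$$
Almost surely there are no ties, so a multiple of the teacher is feasible. By the optimality conditions and Carathéodory's theorem, the minimizer is determined by at most $rNd$ examples. Removing any other example leaves it unchanged, so that example is still classified correctly.

By exchangeability, this rule trained on $P$ examples has error at most $rNd/(P+1)$, conditionally on the teacher. Given the data, its error is at least $\epsilon_N$. Multiply this last inequality by $f(\bar Wm)$, with $f\ge0$ bounded and continuous, and apply Theorem 1:
$$\mathbb E\big[f(b)\,\epsilon(\alpha,b)\big]\le\frac{rd}{\alpha}\,\mathbb Ef(b).$$
Thus $\alpha\,\epsilon(\alpha,b)\le rd$ for almost every $b$. Dominated convergence completes the proof of (4). ∎

## Appendix D: Dependence on the vocabulary

### 1. Proof of Theorem 3

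Part (i) follows from Eq. (3) and $J(V_*)\succ0$.

In part (ii), $\bar z=0$, so $b=0$. Each cell is the product of a planar sector of angle $\pi/4$ and a half-line. For $V=\operatorname{diag}(v_1,v_1,v_3)$, the sector and the sign are independent given $\omega$. By symmetry,
$$J(V)=\operatorname{diag}\big(J_8(v_1),J_8(v_1),J_2(v_3)\big),$$
where $J_2$ is the Fisher information of a sign and $J_8$ that of a sector, per coordinate. The map $F$ preserves this diagonal form, so $V_*=\operatorname{diag}(v_1^*,v_1^*,v_3^*)$.

The eight sectors refine the four quadrants. A quadrant is a pair of signs and has Fisher information $J_2(v)I_2$. Its score is the conditional expectation of the sector score given $\omega$ and the quadrant. The two scores differ near $\omega=0$, because the two sectors in a quadrant have different Gaussian centroids. Hence $J_8(v)>J_2(v)$ for every $v\in(0,\rho]$.

It follows that $F(v_3^*I)=\operatorname{diag}(v',v',v_3^*)$ with $v'<v_3^*$. By (A6), $V_*\preceq v_3^*I$. Applying $F$ once more gives $v_1^*\le v'<v_3^*$, which is the claim. ∎

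### 2. Proof of Theorem 4

Along the sequence, $r=d$ eventually, $s_j\to d^{-2}$ and $\rho\to d^{-1}$. The bias tends to zero in probability, so it suffices to treat deterministic sequences $b\to0$. The covering radius of the vocabulary also tends to zero.

Fix $0<q<1$, and put $v=(1-q)\rho$, $h=\omega/\sqrt v$, $w=h+\zeta$ and $y=w/|w|$. The law of $h$ converges in total variation to $\mathcal N(0,\frac q{1-q}I)$. By the bound in (A3), we may use this limiting law to compute $\lim vJ(vI)$.

The label $k$ is a function of $y$, and $|z_k-y|\to0$ uniformly. Approximating $\mathbb E[\zeta\mid h,y]$ in $L^2$ by a bounded continuous function of $(h,y)$ shows that $\mathbb E[\zeta\mid h,k]\to\mathbb E[\zeta\mid h,y]$ in $L^2$. Given $(h,y)$, only the radius $|w|$ is unknown. Equation (A3) and isotropy therefore give
$$vJ(vI)\to I-\mathbb E\big[\operatorname{Var}(|w|\mid h,y)\,yy^\top\big]=\Big(1-\frac{\nu_d(q)}d\Big)I. \tag{D1}$$

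The conditional density of the radius is proportional to $u^{d-1}e^{-(u-h\cdot y)^2/2}$ on $u>0$. Its variance is continuous in $h\cdot y$, is at most one by (A1), and tends to one as $h\cdot y\to\infty$. Since $h\cdot y\to\infty$ in probability as $q\to1$, the function $\nu_d$ is continuous, at most one, and tends to one. It is nondecreasing by (D1) and Lemma 1(c). This proves the statement about $\alpha_d$.

Inserting (D1) in Eq. (2) gives
$$\frac{F(vI)}v\to\frac{I}{1-q+q\,\alpha/\alpha_d(q)} .$$
If $\alpha_d(q)>\alpha$, then eventually $F(vI)\succ vI$, and (A6) gives $V_*\succeq(1-q)\rho I$. If $\alpha_d(q)<\alpha$, the same argument gives $V_*\preceq(1-q)\rho I$. Letting $q\to q_\infty$ from both sides, or from below when $q_\infty=1$, proves the theorem. ∎
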